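\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\AD}{\mathcal{AD}}
\newcommand{\Mt}{\mathbb{M}^{2\times 2}}
\newcommand{\mis}{\mathcal{M}(\Om;\R^2)}
\newcommand{\sy}{\mathrm{sym}}
\newcommand{\sk}{\mathrm{skew}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
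\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Divv}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A short derivation of linearised polycrystals]{A short derivation of linearised polycrystals from edge dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fanzon, Palombaro and Ponsiglione on the $\Gamma$-limit of a planar system of edge dislocations in the supercritical regime.

Compactness rests on the Korn inequality for fields whose curl is a measure. We prove this inequality directly on Lipschitz domains, without the Bourgain--Brezis estimates, by integrating along two transversal cones. The recovery sequence is obtained in a single construction, by rounding the cumulative dislocation density along thin strips.

\vskip .3truecm \noindent Keywords: Dislocations, Polycrystals, Korn inequality, $\Gamma$-convergence.
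\vskip .1truecm \noindent 2020 Mathematics Subject Classification: 49J45, 74B15, 74N15, 26D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The lattice of a metal is rarely oriented in the same way throughout a specimen. It is divided into \emph{grains}, and where two grains meet at a small angle the misfit is taken up by a wall of \emph{edge dislocations}. The energy of such a wall was computed by Read and Shockley \cite{rs}; rigorous variational results are in \cite{ll,fgs}.

Fanzon, Palombaro and Ponsiglione \cite{fpp} showed that grains can already be seen in linear elasticity. They use the core radius model of Garroni, Leoni and Ponsiglione \cite{glp}, in which a disc of radius $\e$ is removed around each of about $N_\e$ well separated dislocations, and they take $N_\e\gg|\log\e|$. Their main result \cite[Theorem 4.2]{fpp} states that the elastic energy, divided by $N_\e|\log\e|$, $\Gamma$-converges to
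\[
\int_\Om W(S)\,dx+\int_\Om\f\Big(\frac{d\mu}{d|\mu|}\Big)\,d|\mu|\,,\qquad \mu=\Curl A\,.
\]
Here $S$ and $A$ are the limits, on two different scales, of the symmetric and skew parts of the strain. Piecewise constant fields $A$ have finite energy and are called \emph{linearised polycrystals}. Our aim is to give a simpler proof of this theorem, including its compactness statement.

The proof in \cite{fpp} has two demanding parts. The first is the Korn inequality for incompatible fields \cite[Theorem 11]{glp}, which is derived from estimates of Bourgain, Brezis and Van Schaftingen \cite{bb07,bvs}. Its extensions in \cite{msz,cg,gln} also use Bourgain--Brezis estimates. On the torus and on the whole plane, the underlying scalar inequality has short proofs based on the boundedness of a special kernel \cite{bb03,mir}, but these leave the boundary to be dealt with.

We treat a Lipschitz domain directly. If $u$ is the off-diagonal entry of $\beta^\sk$, then $\nabla u=\Curl\beta-\Curl\beta^\sy$. Integrating along the rays of an interior cone, we write $u$ as a potential of $\Curl\beta$ plus terms controlled in $L^2$. The potential need not be in $L^2$. However, we are free to use at each point the better of two cones, and for transversal cones the \emph{product} of the two potentials is integrable. The representation over a cone goes back to Sobolev (see \cite{smith}). The product estimate is the one used by Gagliardo and Nirenberg \cite{gag,nir} for the Sobolev inequality; see \cite{svs} for its use in Korn--Sobolev inequalities. We are not aware of an earlier proof that combines them in this way.

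The second demanding part is the upper bound. In \cite{fpp} it is first proved for constant dislocation densities, with periodic arrays having rational proportions, a second family of dislocations to compensate for $\Curl S$, and two Neumann problems. The constructions are then glued across the interfaces of a partition. We instead handle any bounded density at once. We cut the plane into strips of width $N_\e^{-1/2}$ and, moving along each strip, insert a dislocation whenever the accumulated density reaches an integer. This is the familiar rounding of a distribution function, and its error is corrected by a strain of order $\sqrt{N_\e}$, which is negligible.

The remaining ideas come from \cite{glp,fpp}: comparing a strain with the field of a single dislocation, filling the cores, splitting the energy in the lower bound, and building the recovery strain from truncated singular fields and a corrector. We prove everything we need about them, in particular in Lemma \ref{lem:core}, which takes the place of the three cell problems in \cite{fpp}. No result of \cite{fpp} or \cite{glp} is assumed.

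Section \ref{sec:setting} describes the model. Section \ref{sec:prel} contains the self-energy, the Korn inequality and the analysis of one dislocation. The theorem is stated and proved in Section \ref{sec:gamma}.

\section{Setting of the problem}\label{sec:setting}

Throughout, $\Om\subset\R^2$ is a bounded connected open set with Lipschitz boundary. The Burgers vectors form a lattice $\mathbb S\subset\R^2$, the integer span of a finite set that spans $\R^2$. (That $\mathbb S$ is discrete is tacit in \cite{fpp}, where its nonzero elements are taken to be bounded away from zero.) The energy density is $W(F):=\frac12\C F:F$, where the tensor $\C$ has the usual major and minor symmetries and
\[
c|F^\sy|^2\le W(F)\le C|F^\sy|^2\qquad\text{for all }F\in\Mt\,.
\]
We write $c,C$ for positive constants independent of $\e$, and $\|\cdot\|_p$ for the $L^p$ norm. The curl acts on rows,
\[
\Curl\beta:=(\de_1\beta_{12}-\de_2\beta_{11},\ \de_1\beta_{22}-\de_2\beta_{21})\,,
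\]
so that
\begin{equation}\label{skew}
\Curl A=\nabla u\qquad\text{if}\quad A=\begin{pmatrix}0&u\\-u&0\end{pmatrix}.
\end{equation}

The number of dislocations $N_\e$ and the hard core radius $\rho_\e$ satisfy, as $\e\to0$,
\begin{enumerate}[(i)]
\item $\rho_\e/\e^s\to\infty$ for each $s\in(0,1)$,
\item $N_\e\rho_\e^2\to0$,
\item $N_\e/|\log\e|\to\infty$.
\end{enumerate}
The class $\AD_\e(\Om)$ consists of the finite sums $\mu=\sum_i\xi_i\delta_{x_i}$, with $\xi_i\in\mathbb S\setminus\{0\}$, for which the balls $B_{\rho_\e}(x_i)$ are pairwise disjoint and contained in $\Om$. For such $\mu$ let $\Om_r(\mu):=\Om\setminus\bigcup_i\overline{B_r(x_i)}$. The class $\AS_\e(\mu)$ consists of the fields $\beta\in L^2(\Om;\Mt)$ that vanish outside $\Om_\e(\mu)$ and satisfy
\[
\Curl\beta=0\ \text{ in }\Om_\e(\mu)\,,\qquad \int_{\de B_\e(x_i)}\beta\cdot t\,ds=\xi_i\ \text{ for all }i\,,
\]
together with the normalisation
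\begin{equation}\label{norm}
\int_{\Om_\e(\mu)}\beta^\sk\,dx=0\,.
\end{equation}
Here $t$ is the counter-clockwise unit tangent, and the trace is taken from $\Om_\e(\mu)$. Recall that a curl-free $L^2$ field on an annulus has zero circulation exactly when it is the gradient of an $H^1$ map. With $\sigma_\e:=\sqrt{N_\e|\log\e|}$, the rescaled energy is
\[
\F_\e(\mu,\beta):=\frac1{\sigma_\e^2}\int_\Om W(\beta)\,dx\qquad\text{if }\mu\in\AD_\e(\Om),\ \beta\in\AS_\e(\mu)\,,
\]
and $\F_\e:=+\infty$ on the rest of $\mis\times L^2(\Om;\Mt)$.

\section{Preliminaries}\label{sec:prel}

Besides basic Fourier analysis and the Poincar\'e inequality, we use the following textbook facts.
\begin{enumerate}[(F1)]
\item $\Om$ is a finite union of open sets $U$, for each of which there is an open circular sector $V$ with vertex $0$ such that $U+V\subset\Om$. Moreover, Hardy's inequality $\|\phi/\dist(\cdot,\de\Om)\|_2\le C\|\nabla\phi\|_2$ holds for $\phi\in H^1_0(\Om)$. See \cite[Chapter 1]{gri}.
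\item $BV(\Om)$ embeds continuously in $L^2(\Om)$. Each $u\in BV(\Om)$ is the $L^1$ limit of functions $u_n\in C^\infty(\overline\Om)$ with $\|\nabla u_n\|_1\to|Du|(\Om)$. See \cite[Chapter 3]{afp}.
\item If $\f$ is a norm on $\R^2$, then $\mu\mapsto\int_\Om\f(d\mu/d|\mu|)\,d|\mu|$ is sequentially weakly-$*$ lower semicontinuous. It is continuous along weakly-$*$ convergent sequences with $|\mu_n|(\Om)\to|\mu|(\Om)$. These are Reshetnyak's theorems \cite[Theorems 2.38 and 2.39]{afp}.
\end{enumerate}

\subsection{The self-energy}

We start from the classical field of a dislocation in the whole plane.

\begin{proposition}\label{prop:field}
For each $\xi\in\R^2$ there is a unique field $\beta_0^\xi$ of size $O(1/|x|)$ such that
\begin{equation}\label{field}
\Curl\beta_0^\xi=\xi\,\delta_0\,,\qquad\Divv\C\beta_0^\xi=0\qquad\text{in }\R^2\,.
\end{equation}
It is linear in $\xi$, and smooth and homogeneous of degree $-1$ in $x\ne0$. The self-energy $\psi(\xi):=\int_{\de B_1}W(\beta_0^\xi)\,ds$ is a positive definite quadratic form.
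\end{proposition}

\begin{proof}
In Fourier variables \eqref{field} reads $i\hat\beta k^\perp=\xi$, $(\C\hat\beta)k=0$, where $k^\perp=(-k_2,k_1)$. For $k\neq0$ these four equations determine $\hat\beta(k)$. Indeed, if $\xi=0$ the first gives $\hat\beta=a\otimes k$, and the second gives $(a\otimes k)^\sy=0$, so $a=0$. The solution is smooth and $(-1)$-homogeneous in $k\ne0$, and in the plane the Fourier transform preserves this class of functions \cite[Section 7.1]{hor}. Two solutions of \eqref{field} differ by a field with Fourier transform supported at $0$, that is by a polynomial, which must vanish by decay. Finally, if $\psi(\xi)=0$ then $\beta_0^\xi$ is skew, hence constant off the origin by \eqref{skew}. So it is zero, and $\xi=0$.
\end{proof}

By homogeneity,
\begin{equation}\label{log}
\int_{B_R\setminus B_r}W(\beta_0^\xi)\,dx=\psi(\xi)\log\frac Rr\,,
\end{equation}
so $\psi$ is the self-energy of \cite[Proposition 3.2]{fpp}. The plastic energy density is
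\[
\f(\xi):=\inf\Big\{\sum_k\lambda_k\psi(\xi_k)\,:\,\sum_k\lambda_k\xi_k=\xi,\ \lambda_k\ge0,\ \xi_k\in\mathbb S\Big\}\,,
\]
where the sums are finite. Clearly $\f\le\psi$ on $\mathbb S$.

\begin{lemma}\label{lem:polygon}
The function $\f$ is a norm. There are $a_1,\dots,a_K\in\mathbb S\setminus\{0\}$ and continuous functions $\lambda_k\colon\R^2\to[0,\infty)$ such that
\[
\xi=\sum_{k=1}^K\lambda_k(\xi)\,a_k\,,\qquad\f(\xi)=\sum_{k=1}^K\lambda_k(\xi)\,\psi(a_k)\qquad\text{for all }\xi\in\R^2\,.
\]
\end{lemma}

\begin{proof}
By definition, $\f$ is the Minkowski functional of the convex hull $P$ of the points $a/\psi(a)$, $a\in\mathbb S\setminus\{0\}$. These points tend to $0$ as $|a|\to\infty$, and the hull of four of them already contains a neighbourhood of $0$. Hence $P$ is a symmetric polygon, with vertices $a_k/\psi(a_k)$, say. On the cone over the edge with indices $k,l$, the function $\f$ is linear and agrees with $\psi$ at $a_k$ and $a_l$. There we let $\lambda_k,\lambda_l$ be the coordinates in the basis $a_k,a_l$, and set the other coefficients equal to zero.
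\end{proof}

\subsection{Korn type inequality}

We now prove the inequality of \cite[Theorem 11]{glp} for square integrable fields.

\begin{theorem}\label{thm:korn}
Let $\beta\in L^2(\Om;\Mt)$ with $\Curl\beta\in\mis$, and let $\bar A$ be the mean of $\beta^\sk$ over $\Om$. Then, with $C$ depending only on $\Om$,
\[
\|\beta-\bar A\|_2\le C\big(\|\beta^\sy\|_2+|\Curl\beta|(\Om)\big)\,.
\]
\end{theorem}

\begin{proof}
We may assume $\bar A=0$. Put $S:=\beta^\sy$, $f:=\Curl\beta$, and write $\beta^\sk$ in terms of $u$ as in \eqref{skew}. Then $u$ has mean zero and
\begin{equation}\label{gradu}
\nabla u=f-\Curl S\qquad\text{in }\Om\,.
\end{equation}

\noindent\textbf{Step 1.} Two transversal cones.

Fix $U,V$ as in (F1). Choose probability densities $\eta_1,\eta_2\in C_c^\infty(V)$ concentrated near two linearly independent vectors, so that $|\det(y,z)|\ge c$ for $y\in\supp\eta_1$ and $z\in\supp\eta_2$. For a function $v$ and a vector field $g$ on $\R^2$ set
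\[
M_jv(x):=\int v(x+y)\,\eta_j(y)\,dy\,,\qquad T_jg(x):=\int\!\!\int_0^1g(x+ty)\cdot y\,dt\,\eta_j(y)\,dy\,.
\]
For smooth $v$, the fundamental theorem of calculus gives
\begin{equation}\label{rep}
v=M_jv-T_j\nabla v\,,\qquad j=1,2\,.
\end{equation}
We claim that, for $g\in C_c^\infty(\R^2;\R^2)$ and $l=1,2$,
\begin{equation}\label{two}
\|T_j\de_lg\|_2\le C\|g\|_2\,,\qquad\int_{\R^2}|T_1g|\,|T_2g|\,dx\le C\|g\|_1^2\,.
\end{equation}
The operator $T_j$ is a Fourier multiplier with symbol $\int_0^1\kappa_j(tk)\,dt$, where $\kappa_j(k):=\int e^{ik\cdot y}y\,\eta_j(y)\,dy$ is a Schwartz function. The symbol is therefore bounded by $C\int_0^\infty(1+t|k|)^{-2}dt=C/|k|$, and Plancherel's theorem gives the first estimate. The second follows by integrating against $|y||z|\,\eta_1(y)\eta_2(z)$ the identity
\[
\int_{\R^2}\int_\R\int_\R|g(x+sy)|\,|g(x+tz)|\,ds\,dt\,dx=\frac{\|g\|_1^2}{|\det(y,z)|}\,,
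\]
which is the linear change of variables $(x,s,t)\mapsto(x+sy,x+tz)$.

\smallskip
\noindent\textbf{Step 2.} The estimate on $U$.

Extend $u,f,S$ by zero, and let $u_\tau,f_\tau,S_\tau$ be their mollifications at scale $\tau$. For $x\in U$, the segments from $x$ to $x+\supp\eta_j$ fill a compact subset of $\Om$, on which $\nabla u_\tau=f_\tau-\Curl S_\tau$ when $\tau$ is small. For such $\tau$ we use \eqref{rep} with the index $j$ for which $|T_jf_\tau(x)|$ is smaller. This gives, at $x$,
\[
|u_\tau|\le|T_1f_\tau|^{1/2}|T_2f_\tau|^{1/2}+\sum_{j=1}^2\big(|T_j\Curl S_\tau|+|M_ju_\tau|\big)\,.
\]
By Fatou's lemma and \eqref{two},
\begin{equation}\label{local}
\|u\|_{L^2(U)}\le C\big(|f|(\Om)+\|S\|_2\big)+\|M_1u\|_2+\|M_2u\|_2\,.
\end{equation}

\noindent\textbf{Step 3.} Removal of the averages.

If the theorem were false, there would be solutions $(u_n,f_n,S_n)$ of \eqref{gradu} with $\int_\Om u_n\,dx=0$, $\|u_n\|_2=1$ and $|f_n|(\Om)+\|S_n\|_2\to0$. Every weak limit of $u_n$ has zero gradient and zero mean, so $u_n\weak0$. Then $M_ju_n\to0$ pointwise, and in $L^2$ by dominated convergence. Summing \eqref{local} over the finitely many sets $U$ yields $\|u_n\|_2\to0$, a contradiction.
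\end{proof}

\subsection{The strain around one dislocation}

Fix a smooth function $\theta\colon\R^2\to[0,1]$ equal to $0$ on $B_{5/4}$ and to $1$ outside $B_{7/4}$. Set
\[
\theta_r:=\theta(\cdot/r)\,,\qquad D_r:=B_{2r}\setminus\overline{B_r}\,,\qquad\omega_r^\xi:=\Curl(\theta_r\beta_0^\xi)\,.
\]
The function $\omega_r^\xi$ is the mass $\xi\delta_0$ spread out at scale $r$: by Proposition \ref{prop:field} and Stokes' theorem,
\begin{equation}\label{omega}
\supp\omega_r^\xi\subset D_r\,,\qquad|\omega_r^\xi|\le C|\xi|\,r^{-2}\,,\qquad\int\omega_r^\xi\,dx=\xi\,.
\end{equation}

\begin{lemma}\label{lem:core}
Let $0<4\e\le\rho$, and let $\beta\in L^2(B_\rho\setminus\overline{B_\e};\Mt)$ be curl-free with circulation $\xi$. Then, with $C$ depending only on $\C$:
\begin{enumerate}[(A)]
\item $\displaystyle\int_{B_\rho\setminus B_\e}W(\beta)\,dx\ge\psi(\xi)\Big(\log\frac\rho\e-C\Big)$.
\item There is $\tilde\beta\in L^2(B_\rho;\Mt)$, skew in $B_\e$ and equal to $\beta$ outside $B_{2\e}$, such that $\Curl\tilde\beta=\omega_\e^\xi$ and
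\[
\|\tilde\beta-\beta\|_{L^2(D_\e)}\le C\big(|\xi|+\|\beta^\sy\|_{L^2(D_\e)}\big)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta_0^\xi+\nabla v$. For $r\in\{\e,\rho/2\}$, Theorem \ref{thm:korn} on $D_1$, the Poincar\'e inequality and scaling give an affine map $p_r$ with skew gradient such that
\begin{equation}\label{rigid}
\|\nabla(v-p_r)\|_{L^2(D_r)}+r^{-1}\|v-p_r\|_{L^2(D_r)}\le C\|(\nabla v)^\sy\|_{L^2(D_r)}\,.
\end{equation}
Let $\tilde v:=v-(1-\theta_\e)(v-p_\e)$, extended by $p_\e$ to $B_\e$. Since $\|\beta_0^\xi\|_{L^2(D_r)}\le C|\xi|$ for every $r$, the field $\tilde\beta:=\theta_\e\beta_0^\xi+\nabla\tilde v$ satisfies (B) by \eqref{rigid}.

For (A), let $w:=\tilde v-\theta_{\rho/2}(v-p_{\rho/2})$. The $H^1$ map $w-p_{\rho/2}$ has compact support in $B_\rho$ and is smooth near $0$, so it is a test function for $\Divv\C\beta_0^\xi=0$. As $\C\beta_0^\xi$ is symmetric and $\nabla p_\e$, $\nabla p_{\rho/2}$ are skew, we get $\int\C\beta_0^\xi:\nabla w\,dx=0$; here and below, integrals and norms are over $B_\rho\setminus B_\e$. Now $v-w$ vanishes outside $D_\e\cup D_{\rho/2}$, so \eqref{rigid} gives
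\[
\Big|\int\C\beta_0^\xi:\nabla v\,dx\Big|=\Big|\int\C\beta_0^\xi:\nabla(v-w)\,dx\Big|\le C|\xi|\,\|(\nabla v)^\sy\|_2\,.
\]
The right-hand side is at most $\int W(\nabla v)\,dx+C\psi(\xi)$. We conclude by integrating $W(\beta)=W(\beta_0^\xi)+\C\beta_0^\xi:\nabla v+W(\nabla v)$ and using \eqref{log}.
\end{proof}

\section{$\Gamma$-convergence analysis}\label{sec:gamma}

We consider triplets $(\mu,S,A)$ in
\[
X:=\mis\times L^2(\Om;\Mt_\sy)\times L^2(\Om;\Mt_\sk)\,.
\]
The limit energy is
\[
\F(\mu,S,A):=\int_\Om W(S)\,dx+\int_\Om\f\Big(\frac{d\mu}{d|\mu|}\Big)\,d|\mu|
\]
if
\begin{equation}\label{constraint}
\Curl A=\mu\qquad\text{and}\qquad\int_\Om A\,dx=0\,,
\end{equation}
and $\F:=+\infty$ otherwise.

\begin{definition}\label{def:conv}
We write $(\mu_\e,\beta_\e)\to(\mu,S,A)$ if
\[
\frac{\mu_\e}{N_\e}\weakstar\mu\ \text{ in }\mis\,,\qquad\frac{\beta_\e^\sy}{\sigma_\e}\weak S\ \text{ and }\ \frac{\beta_\e^\sk}{N_\e}\weak A\ \text{ in }L^2(\Om;\Mt)\,.
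\]
\end{definition}

\begin{theorem}[Fanzon, Palombaro, Ponsiglione]\label{thm:gamma}
In the setting of Section \ref{sec:setting}:
\begin{enumerate}[(i)]
\item \textnormal{(Compactness)} If $\e_n\to0$ and $\sup_n\F_{\e_n}(\mu_n,\beta_n)<\infty$, then a subsequence of $(\mu_n,\beta_n)$ converges to some $(\mu,S,A)\in X$ satisfying \eqref{constraint}. In particular $\mu\in H^{-1}(\Om;\R^2)$.
\item \textnormal{($\Gamma$-convergence)} Let $(\mu,S,A)\in X$. Whenever $(\mu_\e,\beta_\e)\to(\mu,S,A)$,
\[
\F(\mu,S,A)\le\liminf_{\e\to0}\F_\e(\mu_\e,\beta_\e)\,,
\]
and there is a family $(\mu_\e,\beta_\e)\to(\mu,S,A)$ with
\[
\limsup_{\e\to0}\F_\e(\mu_\e,\beta_\e)\le\F(\mu,S,A)\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:mean}
The condition $\int_\Om A\,dx=0$ is not written in \cite[Theorem 4.2]{fpp}, but it is forced by \eqref{norm}, which is imposed there too. If one drops \eqref{norm}, then (ii) holds with $\F$ finite for all $A$ with $\Curl A=\mu$, as stated there, and (i) holds after subtracting from $\beta_n$ the mean of its skew part on $\Om_{\e_n}(\mu_n)$.

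Indeed, adding a constant skew matrix to $\beta_\e$ on $\Om_\e(\mu_\e)$ affects neither the energy nor the other constraints, and $|\Om\setminus\Om_\e(\mu_\e)|\to0$ when the energy is bounded, by \eqref{area} below. Let $\bar A$ be the mean of $A$. Normalising a sequence of bounded energy that converges to $(\mu,S,A)$ thus gives one that converges to $(\mu,S,A-\bar A)$. Conversely, adding $N_\e\bar A$ to a recovery sequence for $(\mu,S,A-\bar A)$ gives one for $(\mu,S,A)$. So the theorem covers both readings.
\end{remark}

\subsection{Compactness}\label{sec:comp}

Let $\F_\e(\mu_\e,\beta_\e)\le E$, with $\e$ small and $\mu_\e=\sum_{i=1}^{M_\e}\xi_i\delta_{x_i}$. We omit the index of the sequence $\e_n$. The constants below depend on the sequence only through $E$.

\medskip
\noindent\textbf{Part 1.} Bounds on $\mu_\e$ and $\beta_\e^\sy$.

Coercivity gives $\|\beta_\e^\sy\|_2\le C\sigma_\e$. By assumption (i), $\log(\rho_\e/\e)=(1-o(1))|\log\e|$. Hence Lemma \ref{lem:core}(A), applied around each $x_i$, yields
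\begin{equation}\label{self}
\frac1{\sigma_\e^2}\int_{\Om\setminus\Om_{\rho_\e}(\mu_\e)}W(\beta_\e)\,dx\ge\frac{1-o(1)}{N_\e}\sum_i\psi(\xi_i)\,,
\end{equation}
where $o(1)$ does not depend on $(\mu_\e,\beta_\e)$. Since $|\xi_i|\ge c$, we obtain
\begin{equation}\label{mass}
M_\e+|\mu_\e|(\Om)\le C\sum_i|\xi_i|^2\le CN_\e\,,
\end{equation}
and, by assumption (ii),
\begin{equation}\label{area}
|\Om\setminus\Om_{\rho_\e}(\mu_\e)|\le CN_\e\rho_\e^2\to0\,.
\end{equation}

\noindent\textbf{Part 2.} Bound on $\beta_\e^\sk$.

Let $\tilde\beta_\e$ be obtained from $\beta_\e$ by applying Lemma \ref{lem:core}(B) around each $x_i$. Then $\Curl\tilde\beta_\e=\sum_i\omega_\e^{\xi_i}(\cdot-x_i)$. By Part 1, \eqref{omega} and assumption (iii),
\[
\|\Curl\tilde\beta_\e\|_1\le CN_\e\,,\qquad\|\tilde\beta_\e-\beta_\e\|_{L^2(\Om_\e(\mu_\e))}+\|\tilde\beta_\e^\sy\|_2\le C\sigma_\e\le CN_\e\,.
\]
Theorem \ref{thm:korn} gives a constant skew matrix $\bar A_\e$ with $\|\tilde\beta_\e-\bar A_\e\|_2\le CN_\e$. Thus $\|\beta_\e-\bar A_\e\|_{L^2(\Om_\e(\mu_\e))}\le CN_\e$, and \eqref{norm} and \eqref{area} imply $|\bar A_\e|\le CN_\e$. Therefore
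\[
\|\beta_\e\|_2+\|\tilde\beta_\e\|_2\le CN_\e\,.
\]

\noindent\textbf{Part 3.} The limit.

By these bounds, a subsequence converges to some $(\mu,S,A)\in X$, and $\int_\Om A\,dx=0$ by \eqref{norm}. Since $\sigma_\e/N_\e\to0$, we have $\beta_\e/N_\e\weak A$. The difference $(\tilde\beta_\e-\beta_\e)/N_\e$ is bounded in $L^2$ and supported on a set of vanishing area, so also $\tilde\beta_\e/N_\e\weak A$. Finally, for $\phi\in C_c^\infty(\Om)$, \eqref{omega} and \eqref{mass} give
\[
\Big|\int_\Om\phi\,\Curl\tilde\beta_\e\,dx-\int_\Om\phi\,d\mu_\e\Big|\le C\e N_\e\|\nabla\phi\|_\infty\,.
\]
Dividing by $N_\e$ and passing to the limit, we find $\Curl A=\mu$. \qed

\subsection{$\Gamma$-liminf inequality}

Let $(\mu_\e,\beta_\e)\to(\mu,S,A)$. We may assume that the lower limit is finite and pass to a subsequence attaining it. Then \eqref{constraint} holds by compactness. By \eqref{self} and $\psi(\xi_i)\ge\f(\xi_i)$,
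\[
\F_\e(\mu_\e,\beta_\e)\ge\int_\Om W\Big(\chi_{\Om_{\rho_\e}(\mu_\e)}\frac{\beta_\e^\sy}{\sigma_\e}\Big)\,dx+\frac{1-o(1)}{N_\e}\int_\Om\f\Big(\frac{d\mu_\e}{d|\mu_\e|}\Big)\,d|\mu_\e|\,.
\]
By \eqref{area}, the argument of $W$ converges weakly to $S$. The inequality follows from the convexity of $W$ and from (F3). \qed

\subsection{$\Gamma$-limsup inequality}

The next lemma replaces a bounded density by well separated dislocations.

\begin{lemma}\label{lem:round}
For every $\Lambda>0$ there are $c\in(0,\frac12)$ and $C>0$ with the following property. Let $f\in L^\infty(\Om;\R^2)$ with $|f|\le\Lambda$, let $N\ge1$, and put $r:=c/\sqrt N$. Then there are pairwise disjoint balls $B_{2r}(x_i)\subset\Om$, vectors $\xi_i\in\{a_1,\dots,a_K\}$ and a field $R\in L^2(\Om;\Mt)$ such that
\begin{gather}
\sum_i\psi(\xi_i)\le N\int_\Om\f(f)\,dx\,,\label{count}\\
\Curl R=\sum_i\omega_r^{\xi_i}(\cdot-x_i)-Nf\ \text{ in }\Om\,,\qquad\|R\|_2\le C\sqrt N\,.\label{corr}
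\end{gather}
\end{lemma}

\begin{proof}
Extend $f$ by zero. Let $a_k,\lambda_k$ be as in Lemma \ref{lem:polygon}, and let $\ell\ge K+1$ be a bound for all the $\lambda_k$ on $\overline{B_\Lambda}$. Set $h:=N^{-1/2}$ and $r:=h/(4\ell)$. We write $x=(s,t)$ and consider the strips $\Sigma_j:=\R\times(jh,(j+1)h)$, $j\in\Z$.

\smallskip
\noindent\textbf{Step 1.} Placing the dislocations.

Let $\Sigma_j(s)$ be the part of $\Sigma_j$ to the left of the abscissa $s$, and
\[
m_{jk}(s):=N\int_{\Sigma_j(s)}\lambda_k(f)\,dx\,.
\]
This function is nondecreasing and Lipschitz with constant $Nh\ell=\ell/h$. For each positive integer in its range, take the first $s$ at which that integer is reached, and place a dislocation with Burgers vector $a_k$ at the point $\big(s,(j+\frac k{K+1})h\big)$. These points $x_i$ are at distance at least $h/\ell=4r$ from one another and from the edges of the strips. The number of those of type $k$ in $\Sigma_j$ with abscissa at most $s$ is $\lfloor m_{jk}(s)\rfloor$. In particular, there are at most $N\int_\Om\lambda_k(f)\,dx$ of type $k$ in all, which proves \eqref{count}.

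\smallskip
\noindent\textbf{Step 2.} The corrector.

Let $g:=\sum_i\omega_r^{\xi_i}(\cdot-x_i)-Nf$. By \eqref{omega}, $|g|\le CN$. A vertical line meets at most $K$ of the balls $B_{2r}(x_i)$ in a given strip, so
\[
\Big|\int_{\Sigma_j(s)}g\,dx\Big|\le\sum_k\big|\lfloor m_{jk}(s)\rfloor-m_{jk}(s)\big|\,|a_k|+C\le C\,.
\]
On $\Sigma_j$, let $\bar g(s)$ be the mean of $g(s,\cdot)$ over $(jh,(j+1)h)$, and define
\[
G_1(s,t):=\frac1h\int_{\Sigma_j(s)}g\,dx\,,\qquad G_2(s,t):=\int_{jh}^t\big(g(s,\tau)-\bar g(s)\big)\,d\tau\,.
\]
Then $|G_1|\le C/h$ and $|G_2|\le CNh$, and both bounds equal $C\sqrt N$. Since $G_2$ vanishes on the edges of the strips, $\de_1G_1+\de_2G_2=g$ in $\R^2$. So the matrix field $R$ with columns $-G_2$ and $G_1$ satisfies \eqref{corr}.

\smallskip
\noindent\textbf{Step 3.} The boundary.

Discard the dislocations for which $B_{2r}(x_i)\not\subset\Om$; this preserves \eqref{count}. Let $g'$ be the sum of the discarded terms $\omega_r^{\xi_i}(\cdot-x_i)$. In $\Om$ we have $|g'|\dist(\cdot,\de\Om)\le CNr\le C\sqrt N$, so Hardy's inequality gives
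\[
\Big|\int_\Om g'\cdot\phi\,dx\Big|\le C\sqrt N\,\|\nabla\phi\|_2\qquad\text{for all }\phi\in H^1_0(\Om;\R^2)\,.
\]
By the Riesz representation theorem, $g'=\Curl R'$ in $\Om$ for some $R'$ with $\|R'\|_2\le C\sqrt N$. It remains to replace $R$ by $R-R'$.
\end{proof}

\begin{proof}[Proof of the $\Gamma$-limsup inequality]
We may assume that $(\mu,S,A)$ satisfies \eqref{constraint}.

\smallskip
\noindent\textbf{Step 1.} The case $S,A\in C^1(\overline\Om;\Mt)$.

The functions $f_\e:=\Curl A+(\sigma_\e/N_\e)\Curl S$ converge uniformly to $\Curl A$. Apply Lemma \ref{lem:round} with $f=f_\e$ and $N=N_\e$, obtaining $r_\e=c/\sqrt{N_\e}$, $x_i$, $\xi_i$ and $R_\e$. Let $\mu_\e:=\sum_i\xi_i\delta_{x_i}$. For small $\e$ we have $\e<\rho_\e<r_\e$ by assumptions (i) and (ii), so $\mu_\e\in\AD_\e(\Om)$. By \eqref{count}, $\mu_\e$ has at most $CN_\e$ atoms and $|\mu_\e|(\Om)\le CN_\e$. Define
\[
F_\e:=\sum_i\big((1-\theta_{r_\e})\beta_0^{\xi_i}\big)(\cdot-x_i)\,,\qquad\gamma_\e:=N_\e A+\sigma_\e S+F_\e+R_\e\,.
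\]
As $\Curl((1-\theta_r)\beta_0^\xi)=\xi\delta_0-\omega_r^\xi$, it follows from \eqref{corr} that $\Curl\gamma_\e=\mu_\e$. Let $\chi_\e$ be the characteristic function of $\Om_\e(\mu_\e)$, let $\bar A_\e$ be the mean of $\gamma_\e^\sk$ over this set, and put
\[
\beta_\e:=\chi_\e\,(\gamma_\e-\bar A_\e)\,.
\]
On $B_{r_\e}(x_i)$, the field $\gamma_\e-\beta_0^{\xi_i}(\cdot-x_i)$ is curl-free and square integrable, hence a gradient. So $\beta_\e$ has the required circulations, and $\beta_\e\in\AS_\e(\mu_\e)$.

The terms of $F_\e$ have disjoint supports, and $2r_\e<1$. From $|\beta_0^\xi|\le C|\xi|/|x|$, \eqref{log} and \eqref{count} we obtain
\begin{gather}
\|F_\e\|_1\le CN_\e r_\e\le C\sqrt{N_\e}\,,\qquad\|\chi_\e F_\e\|_2\le C\sigma_\e\,,\notag\\
\int_\Om W(\chi_\e F_\e)\,dx\le|\log\e|\sum_i\psi(\xi_i)\le\sigma_\e^2\int_\Om\f(f_\e)\,dx\,.\label{upper}
\end{gather}
Thus $\chi_\e F_\e/\sigma_\e$ is bounded in $L^2$ and tends to $0$ in $L^1$, so it tends to $0$ weakly in $L^2$. Moreover $R_\e/\sigma_\e\to0$ in $L^2$, and $\chi_\e\to1$ in measure. Consequently $\beta_\e^\sy/\sigma_\e\weak S$ and $\chi_\e\gamma_\e/N_\e\to A$ in $L^2$. Since $A$ has mean zero, $\bar A_\e/N_\e\to0$ and $\beta_\e^\sk/N_\e\to A$. Also $\gamma_\e/N_\e\to A$ in $L^1$, and taking the curl gives $\mu_\e/N_\e\weakstar\mu$. Hence $(\mu_\e,\beta_\e)\to(\mu,S,A)$.

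Finally, $W$ does not see skew matrices, and the mixed term between $S$ and $\chi_\e F_\e/\sigma_\e$ vanishes in the limit by weak convergence. By \eqref{upper},
\[
\F_\e(\mu_\e,\beta_\e)=\int_\Om W(S)\,dx+\frac1{\sigma_\e^2}\int_\Om W(\chi_\e F_\e)\,dx+o(1)\le\F(\mu,S,A)+o(1)\,.
\]

\noindent\textbf{Step 2.} The general case.

Write $A$ as in \eqref{skew}, so that $u\in BV(\Om)$ and $Du=\mu$. Take $u_n$ as in (F2) and subtract their means, which tend to zero. Let $A_n$ be the corresponding skew fields and $\mu_n:=\nabla u_n\,dx$. Then $A_n\weak A$ in $L^2$, $\mu_n\weakstar\mu$ and $|\mu_n|(\Om)\to|\mu|(\Om)$. Take symmetric fields $S_n\in C^1(\overline\Om;\Mt)$ converging to $S$ in $L^2$. By (F3), $\F(\mu_n,S_n,A_n)\to\F(\mu,S,A)$.

Step 1 gives a recovery sequence for each $n$. By the bounds of Section \ref{sec:comp}, its rescaled triplets lie, for small $\e$, in a ball of $X$ that does not depend on $n$. On such a ball the convergence of Definition \ref{def:conv} is metrisable, and a diagonal argument completes the proof.
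\end{proof}

\section{Conclusions and perspectives}

Theorem \ref{thm:gamma} has been reduced to three elementary estimates: the product bound \eqref{two} for transversal cones, the cut-off argument of Lemma \ref{lem:core}, and the inequality $|\lfloor m\rfloor-m|\le1$ behind Lemma \ref{lem:round}. We have not revisited the variant with boundary conditions or the existence of piecewise constant minimisers, for which we refer to \cite[Sections 5 and 6]{fpp}.

None of the three estimates involves the relation between $N_\e$ and $|\log\e|$, so they are also available in the other regimes of \cite{glp}. On the other hand, the lower bound uses the separation of the dislocations in an essential way. In the critical regime this hypothesis was removed by Ginster \cite{gin}, and it would be interesting to know whether that analysis can be shortened as well.

\end{document}
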